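\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Smoluchowski rate]{The ball minimizes the Smoluchowski rate\\ at every time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the rate $k_K(t)$ at which a compact set $K\subset\R^3$ absorbs diffusing particles,
that is, the time derivative of the expected volume of its Wiener sausage. We prove that
$$k_K(t)\geq\Capa(K)+\frac{4\pi R^2}{\sqrt{\pi t}}\quad\hbox{for every}~t>0,$$
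where $R$ is the radius of a ball with the volume of $K$. Hence the ball has the smallest rate at
each instant, and Smoluchowski's formula is a lower bound for all shapes. The comparison with the
ball was previously known after integration in time. The proof rests on an extension of the heat
equation to one more variable, which converts divergence free vector fields into lower bounds for
the flux at a fixed time.
\end{abstract}

\maketitle

\section{Introduction}

We look for sharp lower bounds on the boundary flux in the exterior problem
\begin{equation}\label{eq:exterior}
\begin{cases}
\partial_tu=\Delta u&\hbox{for}~t>0,~x\in\R^n\setminus K,\\
u=1&\hbox{for}~t>0,~x\in\partial K,\\
u=0&\hbox{for}~t=0,~x\in\R^n\setminus K,
\end{cases}
\end{equation}
where $K\subset\R^n$ is compact, $n\geq3$, and $u$ is bounded. If $K$ is smooth, with exterior
unit normal $\nu$, the flux at time $t$ is
\begin{equation}\label{eq:rate}
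k_K(t)=-\int_{\partial K}\partial_\nu u(t,x)\,d\sigma(x).
\end{equation}
The definition for arbitrary compact sets is recalled in Section \ref{sec:definition}.

The function $k_K$ is the basic quantity in the theory of diffusion-controlled reactions. Suppose
that independent Brownian particles are initially spread with unit concentration and are absorbed
when they touch $K$. Their concentration at time $t$ is $1-u$, and $k_K(t)$ is the mean number of
absorptions per unit time. For a closed ball $B\subset\R^3$ of radius $R$, Smoluchowski \cite{Smol}
found in 1917 that
\begin{equation}\label{eq:smol}
k_B(t)=4\pi R+\frac{4\pi R^2}{\sqrt{\pi t}}.
\end{equation}
For bodies of general shape one has to resort to asymptotic expansions or to approximate formulas
such as the one in \cite{BB}. In heat conduction, $k_K(t)$ is the power needed at time $t$ to keep
$K$ at temperature one in an initially cold medium. In probability, $k_K=V_K'$, where $V_K(t)$ is
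the expected volume swept out up to time $t$ by a Brownian translate of $K$, the Wiener sausage.

The question we address is whether \eqref{eq:smol} is the least possible rate, at each given time,
among bodies of the same volume. It contains two classical inequalities. As $t\to0$, the rate of a
smooth body behaves like $|\partial K|/\sqrt{\pi t}$, see \cite{BLG}, and one recovers the
isoperimetric inequality. As $t\to\infty$, the rate tends to the Newtonian capacity
$$\Capa(K)=\inf\Big\{\int_{\R^n}|\nabla\varphi|^2\,dx:\varphi\in C_c^\infty(\R^n),~\varphi\geq1~\hbox{on}~K\Big\},$$
see \cite{Spitzer}, and one recovers the isocapacitary inequality $\Capa(K)\geq\Capa(B)=4\pi R$, see
\cite{PSz}. For finite times, Y.~Peres and P.~Sousi \cite{PS} proved the integrated inequality
\begin{equation}\label{eq:PS}
\int_0^tk_K(\tau)\,d\tau\geq\int_0^tk_B(\tau)\,d\tau\qquad\hbox{whenever}~|K|=|B|,
\end{equation}
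in every dimension and also for moving sets. A PDE proof is given in \cite{Dareiotis}, and L\'evy
processes are treated in \cite{DSS}. These results leave open the comparison of the rates
themselves. To our knowledge it has not been decided before, even for convex bodies.

We settle the question in the physical dimension $n=3$. Denote by
$\mathcal{A}(K)=\min|K\triangle B|/|K|$ the Fraenkel asymmetry, the minimum being taken over all
balls with $|B|=|K|$.

\begin{thm}[Isoperimetric inequality for the rate]\label{thm:main}
Let $K\subset\R^3$ be a compact set and let $B$ be a closed ball of radius $R>0$ with $|B|=|K|$.
Then, for every $t>0$,
\begin{equation}\label{eq:main}
k_K(t)\geq\Capa(K)+\frac{4\pi R^2}{\sqrt{\pi t}}\geq k_B(t).
\end{equation}
Moreover, there is an absolute constant $c>0$ such that
\begin{equation}\label{eq:stability}
k_K(t)-k_B(t)\geq cR\,\mathcal{A}(K)^2\qquad\hbox{for every}~t>0.
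\end{equation}
The equality $k_K(t)=k_B(t)$ holds for some $t>0$ if and only if $K$ is the union of a closed ball
and a set of capacity zero.
\end{thm}

\begin{rem}
Since $k_K(t)\to\Capa(K)$, Theorem \ref{thm:main} identifies the smallest gap between the two rates:
$$\inf_{t>0}\big(k_K(t)-k_B(t)\big)=\Capa(K)-\Capa(B).$$
By integration, the ball minimizes the expected volume gained by the Wiener sausage during
\emph{any} time interval, and \eqref{eq:PS} improves to
$$V_K(t)\geq V_B(t)+t\big(\Capa(K)-\Capa(B)\big).$$
\end{rem}

\begin{rem}
Suppose that the boundary value $1$ in \eqref{eq:exterior} is replaced by a nondecreasing $C^1$
function $\vartheta(t)$ with $\vartheta(0)=0$. By Duhamel's formula and \eqref{eq:main}, the flux at
time $t$ satisfies
$$\int_0^tk_K(t-\tau)\vartheta'(\tau)\,d\tau\geq\Capa(K)\vartheta(t)+4\pi R^2\,\partial_t^{1/2}\vartheta(t),$$
where $\partial_t^{1/2}\vartheta(t)=\int_0^t(\pi(t-\tau))^{-1/2}\vartheta'(\tau)\,d\tau$. Balls give
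equality.
\end{rem}

The first inequality in \eqref{eq:main} is the three-dimensional case of the next estimate. We write
$B_r$ for the open ball of radius $r$ centered at the origin, and $\omega_n=|B_1|$.

\begin{thm}[Lower bound in dimension $n$]\label{thm:dimension}
Let $n\geq3$ and let $K\subset\R^n$ be a compact set with $|K|=\omega_nR^n>0$. Then, for every $t>0$,
\begin{equation}\label{eq:dimension}
k_K(t)\geq\frac{n-1}{2(n-2)}\Capa(K)+\frac{n\omega_nR^{n-1}}{\sqrt{\pi t}}.
\end{equation}
\end{thm}

For a ball, the right hand side of \eqref{eq:dimension} is
$|\partial B_R|\big(\frac{1}{\sqrt{\pi t}}+\frac{n-1}{2R}\big)$. Its integral in time gives the first
two terms in the small time expansion of the heat content, see \cite{BLG}. When $n\geq4$, however, it
is smaller than the rate of the ball for large $t$. We do not prove the sharp comparison with the
ball in any dimension other than three.

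Both theorems are derived from the following principle. Here a compact set is called \emph{smooth} if
it is the closure of a bounded open set with $C^\infty$ boundary.

\begin{thm}[Flux bound from a divergence free field]\label{thm:flux}
Let $K\subset\R^n$ be a smooth compact set and $\Omega=\R^n\setminus K$. Suppose that
$h\in C^\infty(\overline\Omega)$ and $X\in C^\infty(\overline\Omega;\R^n)$ satisfy
$$\begin{cases}
h>0,\quad\Delta h\leq0&\hbox{in}~\Omega,\\
\dive X=0,\quad|X|\leq h^2&\hbox{in}~\Omega,\\
h=1&\hbox{on}~\partial K.
\end{cases}$$
Then, for every $t>0$,
\begin{equation}\label{eq:flux}
k_K(t)\geq-\int_{\partial K}\partial_\nu h\,d\sigma+\frac{1}{\sqrt{\pi t}}\int_{\partial K}X\cdot\nu\,d\sigma.
\end{equation}
\end{thm}

To prove Theorem \ref{thm:flux} we perform Doob's $h$-transform, add a variable $y\in\R$, and consider
the equation
\begin{equation}\label{eq:extension}
h^2\partial_tU=\dive_x(h^2\nabla_xU)+2X\cdot\nabla_x\partial_yU+h^2\partial_{yy}U.
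\end{equation}
The condition $|X|\leq h^2$ makes \eqref{eq:extension} degenerate parabolic, so there is a maximum
principle. The condition $\dive X=0$ makes it symmetric. From the symmetry we obtain an exact formula
for the flux at $y=0$ of solutions whose boundary values are odd in $y$. The formula involves $K$ only
through $\int_{\partial K}X\cdot\nu$. Together, these two facts take the place of the reflection
principle, which gives the rate $1/\sqrt{\pi t}$ per unit area for a flat wall.

There are two obstructions to deducing Theorem \ref{thm:main} from the rearrangement arguments behind
\eqref{eq:PS}. First, $k_K(t)$ is not monotone in $K$: a spherical shell absorbs on both sides, so it
has a larger rate than the solid ball that contains it. Second, those arguments apply just as well to
a bounded domain heated from its boundary, and there the comparison at all times is false. Indeed,
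the flux into such a domain integrates over $(0,\infty)$ to its volume, so the fluxes of two domains
of equal volume either coincide or cross. The closest estimate at a fixed time that we know is the
theorem of O.~Gurel-Gurevich and A.~Nachmias \cite{GN}, which bounds the tail of the return time of a
random walk on any infinite graph from below by a multiple of $t^{-1/2}$. Their proof also uses a unit
flow, and their bound is sharp up to a constant factor.

Section \ref{sec:definition} defines the rate for general compact sets and shows how to approximate
it. Theorem \ref{thm:flux} is proved in Section \ref{sec:extension}. The vector field to which it will
be applied is constructed in Section \ref{sec:field}. Theorems \ref{thm:main} and \ref{thm:dimension}
are then deduced in Section \ref{sec:proofs}.

\section{Definition and approximation of the rate}\label{sec:definition}

Let $(\beta_t)_{t\geq0}$ be the Brownian motion in $\R^n$ with generator $\Delta$ and $\beta_0=0$. For
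a compact set $K$ we put
$$u(t,x)=\mathbb{P}\big(x+\beta_\tau\in K~\hbox{for some}~\tau\in[0,t]\big)$$
and
$$V_K(t)=\mathbb{E}\Big|\bigcup_{0\leq\tau\leq t}(\beta_\tau+K)\Big|=\int_{\R^n}u(t,x)\,dx.$$
If $K$ is smooth, then $u$ is the bounded solution of \eqref{eq:exterior}. It is smooth up to
$\partial K$ for $t>0$, and $u$ and its derivatives have Gaussian decay in $x$, locally uniformly in
$t>0$. By the divergence theorem, $V_K'(t)$ is then given by \eqref{eq:rate}. In general we define
$k_K=V_K'$, which makes sense by the following lemma. Its content is standard.

\begin{lem}\label{lem:approximation}
Let $K\subset\R^n$ be compact. Then $V_K\in C^\infty(0,\infty)$. If $K_j$ are smooth compact sets that
decrease to $K$, then $k_{K_j}(t)\to k_K(t)$ for every $t>0$.
\end{lem}

\begin{proof}
Assume first that $K$ is smooth, and let $P_t$ be the Dirichlet heat semigroup of
$\Omega=\R^n\setminus K$. Then $P_t1=1-u(t)$ and $\partial_tu(t+\tau)=P_\tau\partial_tu(t)$. Since
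$P_\tau$ is symmetric,
$$k_K(t+\tau)=\int_\Omega P_\tau\partial_tu(t)\,dx=\int_\Omega\partial_tu(t)\,(1-u(\tau))\,dx.$$
Differentiation in $\tau$ shows that, for all $t,\varepsilon>0$,
$$-k_K'(t+2\varepsilon)=\langle P_t\partial_tu(\varepsilon),\partial_tu(\varepsilon)\rangle_{L^2(\Omega)}.$$
By the spectral theorem, $-k_K'$ is completely monotone. As $V_K$ is nonnegative and nondecreasing, it
is a Bernstein function.

Any compact $K$ is the intersection of a decreasing sequence of smooth compact sets $K_j$. For any
such sequence the sausages of $K_j$ decrease to the sausage of $K$, by compactness. Thus
$V_{K_j}(t)\to V_K(t)$ for every $t>0$. A pointwise limit of Bernstein functions is a Bernstein
function \cite[Chapter 3]{SSV}, so $V_K$ is smooth. Finally, when concave functions converge
pointwise, their derivatives converge wherever the limit is differentiable.
\end{proof}

\section{Proof of Theorem \ref{thm:flux}}\label{sec:extension}

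We work first in a bounded region. Fix $\rho$ with $K\subset B_\rho$ and let $D=B_\rho\setminus K$.
For complex valued functions on $D$ we use the notation
$$\langle f,g\rangle=\int_Df\,\overline{g}\,h^2\,dx,\qquad
\Phi(f)=-\int_{\partial K}\partial_\nu f\,d\sigma,\qquad
F=\int_{\partial K}X\cdot\nu\,d\sigma.$$
For $\eta\in\R$, let
$$L_\eta f=-h^{-2}\dive(h^2\nabla f)-2i\eta\,h^{-2}X\cdot\nabla f.$$

Suppose that $f,g\in C^\infty(\overline D)$ vanish on $\partial B_\rho$ and take constant values
$f_K,g_K$ on $\partial K$. Then
\begin{equation}\label{eq:Green}
\langle L_\eta f,g\rangle-\langle f,L_\eta g\rangle
=f_K\overline{\Phi(g)}-\overline{g_K}\,\Phi(f)+2i\eta Ff_K\overline{g_K}.
\end{equation}
Indeed, on $\partial K$ we have $h=1$, and the exterior normal of $D$ is $-\nu$. Green's formula for
the second order part gives the first two terms. Since $\dive X=0$, the first order part contributes
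$$-2i\eta\int_DX\cdot\nabla(f\overline g)\,dx=2i\eta Ff_K\overline{g_K}.$$

In particular, under zero boundary conditions $L_\eta$ is a symmetric first order perturbation of
$L_0$. Therefore $L_\eta$, with domain $H^2(D)\cap H^1_0(D)$, is self-adjoint and bounded below in
$L^2(D,h^2dx)$, and it has compact resolvent. We denote its semigroup by $e^{-tL_\eta}$.

Take $\chi\in C^\infty(\overline D)$ equal to $1$ near $\partial K$ and to $0$ near $\partial B_\rho$.
Then $\psi=L_\eta\chi$ belongs to $C_c^\infty(D)$. The function
$$v_\eta(t)=\chi-e^{-tL_\eta}\chi-\int_0^te^{-\tau L_\eta}\psi\,d\tau$$
is smooth in $(0,\infty)\times\overline D$, by elliptic regularity, and solves
\begin{equation}\label{eq:veta}
\begin{cases}
\partial_tv_\eta+L_\eta v_\eta=0&\hbox{in}~(0,\infty)\times D,\\
v_\eta=1&\hbox{on}~(0,\infty)\times\partial K,\\
v_\eta=0&\hbox{on}~(0,\infty)\times\partial B_\rho,\\
v_\eta(t)\to0&\hbox{in}~L^2(D),~\hbox{as}~t\to0^+.
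\end{cases}
\end{equation}
For $\eta=0$ the solution is real, and $0\leq v_0\leq1$ by the maximum principle. For general $\eta$,
the imaginary part of the flux can be computed exactly, and it does not depend on time.

\begin{lem}[Flux identity]\label{lem:identity}
For every $\eta\in\R$ and $t>0$,
$$\Im\Phi(v_\eta(t))=\eta F.$$
\end{lem}

\begin{proof}
Write $v=v_\eta$. We take $f=g=v(t)$ in \eqref{eq:Green} and use $L_\eta v=-\partial_tv$ to get
\begin{equation}\label{eq:imaginary}
\Im\Phi(v(t))=\eta F+\Im\langle\partial_tv(t),v(t)\rangle.
\end{equation}
Let $(e_j)$ be an orthonormal basis of Dirichlet eigenfunctions of $L_\eta$, with real eigenvalues
$\lambda_j$, and set $c_j(t)=\langle v(t),e_j\rangle$. The choice $f=v(t)$, $g=e_j$ in
\eqref{eq:Green} gives
$$-c_j'(t)-\lambda_jc_j(t)=\overline{\Phi(e_j)}.$$
Since $c_j(0^+)=0$, it follows that
$$c_j(t)=-\overline{\Phi(e_j)}\int_0^te^{-\lambda_j\tau}\,d\tau.$$
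Hence $c_j'(t)\overline{c_j(t)}$ is real for each $j$. By Parseval's identity,
$\langle\partial_tv(t),v(t)\rangle=\sum_jc_j'(t)\overline{c_j(t)}$ is real, and the last term in
\eqref{eq:imaginary} vanishes.
\end{proof}

We now assemble the functions $v_\eta$ into a solution of \eqref{eq:extension}.

\begin{lem}[Extension and comparison]\label{lem:comparison}
For every $t>0$,
$$\Phi(v_0(t))\geq\frac{F}{\sqrt{\pi t}}.$$
\end{lem}

\begin{proof}
Let $\ell>0$ and $\eta_j=\pi j/\ell$. Consider a finite sum $g_0(y)=\sum_ja_j\sin(\eta_jy)$ with real
coefficients, such that $|g_0|\leq1$. The function
$$g(t,y)=\sum_ja_je^{-\eta_j^2t}\sin(\eta_jy)$$
solves the one-dimensional heat equation with initial value $g_0$, so $|g|\leq1$. Define
$$U(t,x,y)=\sum_ja_je^{-\eta_j^2t}\Im\big(e^{i\eta_jy}v_{\eta_j}(t,x)\big).$$
By \eqref{eq:veta}, each function $e^{i\eta y-\eta^2t}v_\eta(t,x)$ solves \eqref{eq:extension}. That
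equation has real coefficients, so $U$ solves it too. Furthermore, $U=g$ for $x\in\partial K$ and
$U=0$ for $x\in\partial B_\rho$. Lemma \ref{lem:identity} yields
\begin{equation}\label{eq:fluxU}
\Phi\big(U(t,\cdot,0)\big)=\sum_ja_je^{-\eta_j^2t}\eta_jF=F\,\partial_yg(t,0).
\end{equation}

The functions $1$, $g(t,y)$ and $v_0(t,x)$ are also solutions of \eqref{eq:extension}. Hence so is
$$Z=(g-U)-(1-v_0).$$
We have $Z=0$ for $x\in\partial K$, and $Z=g-1\leq0$ for $x\in\partial B_\rho$. As $t\to0^+$, $Z$
converges in $L^2(D\times(-\ell,\ell))$ to $g_0-1\leq0$. We multiply the equation for $Z$ by its
positive part $Z_+$ and integrate by parts. Since $Z_+$ vanishes on $\partial D$ and $Z$ is
$2\ell$-periodic in $y$, there are no boundary terms:
$$\frac12\frac{d}{dt}\int_{-\ell}^{\ell}\!\int_DZ_+^2h^2\,dx\,dy
=-\int_{-\ell}^{\ell}\!\int_D\big(h^2|\nabla_xZ_+|^2+2X\cdot\nabla_xZ_+\,\partial_yZ_+
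+h^2|\partial_yZ_+|^2\big)\,dx\,dy.$$
The right hand side is nonpositive because $|X|\leq h^2$. Therefore $Z\leq0$.

The normal $\nu$ points into $D$ and $Z$ vanishes on $\partial K$, so $\partial_\nu Z\leq0$ there. In
other words, $-\partial_\nu U\leq-\partial_\nu v_0$ on $\partial K$. We integrate this inequality at
$y=0$ and use \eqref{eq:fluxU} to arrive at
\begin{equation}\label{eq:testg}
\Phi(v_0(t))\geq F\,\partial_yg(t,0)=F\int_\R\frac{y}{2t}\,\frac{e^{-y^2/(4t)}}{\sqrt{4\pi t}}\,g_0(y)\,dy.
\end{equation}

The Fej\'er means of $\sgn(\sin(\pi y/\ell))$ are finite sine sums, are bounded by $1$, and converge to
this function almost everywhere. We use them as $g_0$, let their order tend to infinity, and then let
$\ell\to\infty$. By dominated convergence, the integral in \eqref{eq:testg} tends to
$$\int_\R\frac{|y|}{2t}\,\frac{e^{-y^2/(4t)}}{\sqrt{4\pi t}}\,dy=\frac{1}{\sqrt{\pi t}}.$$
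\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flux}]
Let $u^\rho$ solve the heat equation in $D$ with the initial and boundary values in \eqref{eq:veta}.
The product $hv_0$ has the same initial and boundary values, and
$$(\partial_t-\Delta)(hv_0)=-v_0\Delta h\geq0.$$
Thus $u^\rho\leq hv_0$ in $D$, with equality on $\partial K$. We compare normal derivatives and apply
Lemma \ref{lem:comparison}:
$$\Phi(u^\rho(t))\geq\Phi(hv_0(t))=\Phi(h)+\Phi(v_0(t))\geq\Phi(h)+\frac{F}{\sqrt{\pi t}}.$$
The last expression does not depend on $\rho$. As $\rho\to\infty$, the functions $u^\rho$ increase to
the solution $u$ of \eqref{eq:exterior}. They take values in $[0,1]$ and are equal to $1$ on
$\partial K$. By the local boundary estimates for the heat equation, for fixed $t>0$ the convergence
holds in $C^1$ near $\partial K$. So $\Phi(u^\rho(t))\to k_K(t)$, and \eqref{eq:flux} is proved.
\end{proof}

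\section{Construction of the vector field}\label{sec:field}

We will apply Theorem \ref{thm:flux} to the electric field of a charge carried by $K$. Let
$\Gamma(r)=r^{2-n}/(n(n-2)\omega_n)$. For a bounded function $f\geq0$ with compact support, set
$$N_f(x)=\int_{\R^n}\Gamma(|x-z|)f(z)\,dz.$$
Then $N_f\in C^1(\R^n)$, $-\Delta N_f=f$, and $N_f$ and $\nabla N_f$ tend to zero at infinity.

We need charges on $K$ whose fields are bounded by $1$ and whose masses come arbitrarily close to
$|\partial B_R|$. This is a lower bound for the Lipschitz harmonic capacity of $K$, see \cite{MP}. Its
planar counterpart is the Ahlfors--Beurling inequality \cite{AB}, for which a constant density is
enough. For $n\geq3$ a constant density loses a factor, because the ball does not maximize the field of
a uniformly charged body, see \cite{GK}. We choose the density by solving a nonlinear equation instead.
The two lemmas of this section are auxiliary and we claim no priority for them. We prove them in full
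because we know of no published source with the sharp constants.

The first proof follows the Alexandrov--Bakelman--Pucci method, see \cite{Cabre}, with a Jacobian
estimate of the type used by Heintze and Karcher \cite{HK}.

\begin{lem}\label{lem:weak}
Let $f\geq0$ be bounded with compact support, $M=\int f\,dx$ and $q=n/(n-1)$. Then, for every $c>0$,
$$\big|\{|\nabla N_f|>c\}\big|\leq\omega_n\Big(\frac{M}{n\omega_nc}\Big)^q.$$
\end{lem}

\begin{proof}
Mollification of $f$ preserves $M$, and the gradients of the potentials converge pointwise. By Fatou's
lemma we may assume that $f\in C_c^\infty(B_a)$ for some $a>0$, and that $M>0$. Write $N=N_f$ and
consider the open sets
$$E_c=\big\{z\in\R^n:N(z)>N(x)+c|x-z|~\hbox{for some}~x\in\R^n\big\},\qquad m(c)=|E_c|.$$
They decrease as $c$ increases, and $\{|\nabla N|>c\}\subset E_c$. If $z\in E_c$, the function
$N+c|\cdot-z|$ attains its minimum at some point $x\neq z$. Its gradient vanishes there, so
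\begin{equation}\label{eq:contact}
|\nabla N(x)|=c\qquad\hbox{and}\qquad z=x+\tau\nabla N(x),\quad\hbox{with}~\tau=|x-z|/c.
\end{equation}

\smallskip
\noindent\emph{Step 1: small values of $c$.} Define $r_c$ by $n\omega_nr_c^{n-1}c=M$. Let $z\in E_c$
and let $x$ be as in \eqref{eq:contact}. If $|x|>a$, then $c\leq M/(n\omega_n(|x|-a)^{n-1})$. In any
case $|x|\leq r_c+a$, and hence $N(z)>N(x)\geq M\Gamma(r_c+2a)$. On the other hand,
$N(z)\leq M\Gamma(|z|-a)$ if $|z|>a$. It follows that $E_c\subset B_{r_c+3a}$. Thus $m$ is finite and
\begin{equation}\label{eq:smallc}
\limsup_{c\to0^+}c^qm(c)\leq\omega_n\Big(\frac{M}{n\omega_n}\Big)^q.
\end{equation}

\smallskip
\noindent\emph{Step 2: the contact set.} Fix $0<b<c$. Let $\mathcal{P}$ be the Borel set of all
$(x,\tau)\in\R^n\times(0,\infty)$ such that $\gamma=|\nabla N(x)|$ lies in $(b,c]$ and $x$ is a global
minimum point of $N+\gamma|\cdot-z|$, where $z=x+\tau\nabla N(x)$. The map
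$$T(x,\tau)=\big(x+\tau\nabla N(x),\,\log|\nabla N(x)|\big)$$
is smooth where $\nabla N\neq0$. By \eqref{eq:contact}, $T(\mathcal{P})$ contains every point
$(z,\log\gamma)$ with $b<\gamma\leq c$ and $z\in E_\gamma$. The area formula gives
\begin{equation}\label{eq:area}
\int_b^cm(\gamma)\,\frac{d\gamma}{\gamma}\leq\int_{\mathcal{P}}|\det DT|\,dx\,d\tau.
\end{equation}
If $(x,\tau)\in\mathcal{P}$, then $x\in E_b\setminus E_c$. In fact, $x\in E_b$ because
$|\nabla N(x)|>b$. Also, minimality and the triangle inequality give $N(x)\leq N(x')+\gamma|x-x'|$ for
all $x'$, so $x\notin E_c$.

\smallskip
\noindent\emph{Step 3: the Jacobian.} For $(x,\tau)\in\mathcal{P}$, put
$$A=D^2N(x),\qquad e=\nabla N(x)/\gamma,\qquad\alpha=e^TAe,\qquad Q=\tau A+I-ee^T.$$
Since $|x-z|=\tau\gamma$, the Hessian of $N+\gamma|\cdot-z|$ at its minimum point $x$ is $Q/\tau$. So
$Q\geq0$. We have $e^TQ=\tau e^TA$, and in particular $\alpha\geq0$. Subtracting multiples of the last
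column, and then multiples of the first $n$ rows, we find
$$\det DT=\det\begin{pmatrix}Q+ee^T&\gamma e\\(\gamma\tau)^{-1}e^TQ&0\end{pmatrix}
=\det\begin{pmatrix}Q&\gamma e\\0&-1/\tau\end{pmatrix}=-\frac{\det Q}{\tau}.$$
As $\Delta N\leq0$, we have $\tr Q\leq n-1$. In an orthonormal basis that starts with $e$, the first
diagonal entry of $Q$ is $\tau\alpha$. The others are nonnegative and their sum is at most
$n-1-\tau\alpha$. Hadamard's inequality and the inequality between the arithmetic and geometric means
imply that
$$|\det DT|\leq\alpha\Big(1-\frac{\tau\alpha}{n-1}\Big)_+^{n-1}.$$
The number $\alpha$ depends only on $x$, and the integral of the right hand side over $\tau>0$ is at
most $(n-1)/n$. By Step 2,
\begin{equation}\label{eq:Gronwall}
q\int_b^cm(\gamma)\,\frac{d\gamma}{\gamma}\leq|E_b\setminus E_c|=m(b)-m(c).
\end{equation}

\smallskip
\noindent\emph{Step 4: conclusion.} Keep $c$ fixed and let
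$G(b)=m(c)+q\int_b^cm(\gamma)\,d\gamma/\gamma$. By \eqref{eq:Gronwall}, $G\leq m$ on $(0,c)$. Hence
$(b^qG(b))'=qb^{q-1}(G(b)-m(b))\leq0$ almost everywhere, and
$$c^qm(c)=c^qG(c)\leq b^qG(b)\leq b^qm(b).$$
Now let $b\to0^+$ and use \eqref{eq:smallc}.
\end{proof}

\begin{lem}\label{lem:charge}
Let $K\subset\R^n$ be compact with $|K|=\omega_nR^n>0$. For every $\varepsilon>0$ there is a bounded
function $f\geq0$, vanishing outside $K$, such that
$$|\nabla N_f|\leq1\quad\hbox{in}~\R^n\qquad\hbox{and}\qquad\int_Kf\,dx\geq n\omega_nR^{n-1}-\varepsilon.$$
\end{lem}

\begin{proof}
Let $\lambda>0$. The linear operator $f\mapsto\nabla N_f|_K$ has a weakly singular kernel, so it is
compact on $L^2(K)$. Schauder's fixed point theorem on the closed convex set
$\{f\in L^2(K):0\leq f\leq\lambda\}$ provides a function $f=f_\lambda$ with
\begin{equation}\label{eq:fixed}
f=\lambda\big(1-|\nabla N_f|\big)_+\mathbf{1}_K.
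\end{equation}

We claim that $N=N_f$ is $1$-Lipschitz. Otherwise there is $\Lambda>1$ such that
$$\delta=\sup_{x,x'}\big(N(x)-N(x')-\Lambda|x-x'|\big)>0.$$
Since $N$ is nonnegative, continuous and tends to zero at infinity, the supremum is attained at a pair
$(x_0,x_0+\zeta)$, where $\zeta\neq0$. Then the set
$$S=\big\{x:N(x)-N(x+\zeta)=\delta+\Lambda|\zeta|\big\}$$
is compact and nonempty. If $x\in S$, the pair $(x,x+\zeta)$ also attains the supremum, so
$|\nabla N(x)|=\Lambda>1$. By \eqref{eq:fixed} and the continuity of $\nabla N$, the function $N$ is
harmonic near $x$. As $N(\cdot+\zeta)$ is superharmonic, the difference $N-N(\cdot+\zeta)$ is
subharmonic near $x$. It has a maximum at $x$, and thus it is constant near $x$. This shows that $S$ is
open, which is impossible. The claim follows.

Let $M_\lambda=\int f_\lambda\,dx$, and fix $\rho$ with $K\subset B_\rho$. The divergence theorem and
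the claim give $M_\lambda\leq|\partial B_\rho|$. Let $0<c<1$. By \eqref{eq:fixed}, we have
$f_\lambda\geq\lambda(1-c)$ on $K\cap\{|\nabla N|\leq c\}$. Lemma \ref{lem:weak} controls the rest of
$K$, and we obtain
$$\omega_nR^n=|K|\leq\frac{|\partial B_\rho|}{\lambda(1-c)}
+\omega_n\Big(\frac{M_\lambda}{n\omega_nc}\Big)^{n/(n-1)}.$$
Therefore $\liminf_{\lambda\to\infty}M_\lambda\geq c\,n\omega_nR^{n-1}$ for every $c<1$. It suffices
to take $f=f_\lambda$ with $\lambda$ large.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:dimension}}\label{sec:proofs}

It remains to choose the weight $h$. We use the following theorem of E.~M.~Stein and G.~Weiss
\cite{SW}: if $N$ is harmonic in an open subset of $\R^n$, $n\geq3$, then $|\nabla N|^{(n-2)/(n-1)}$ is
subharmonic there.

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
Fix $\varepsilon>0$, take $f$ from Lemma \ref{lem:charge}, and let $X=-\nabla N_f$. Let $K'$ be a smooth
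compact set that contains $K$ in its interior, and let $\Omega=\R^n\setminus K'$. Then $X$ is smooth and
divergence free in a neighborhood of $\overline\Omega$, and
$$\int_{\partial K'}X\cdot\nu\,d\sigma=\int_Kf\,dx\geq n\omega_nR^{n-1}-\varepsilon.$$

Let $w\in C^\infty(\overline\Omega)$ be the equilibrium potential of $K'$. It is harmonic in $\Omega$,
equals $1$ on $\partial K'$, and tends to zero at infinity. Moreover $0<w\leq1$, and
$$-\int_{\partial K'}\partial_\nu w\,d\sigma=\Capa(K')\geq\Capa(K).$$
The subharmonic function $|X|^{(n-2)/(n-1)}$ is at most $1$ on $\partial K'$ and tends to zero at
infinity. By the maximum principle in each component of $\Omega$, it does not exceed $w$. That is,
$$|X|\leq h^2,\qquad\hbox{where}\quad h=w^\theta,\quad\theta=\frac{n-1}{2(n-2)}.$$
Since $n\geq3$ we have $0<\theta\leq1$, so $\Delta h=\theta(\theta-1)w^{\theta-2}|\nabla w|^2\leq0$.
On $\partial K'$ we have $h=1$ and $\partial_\nu h=\theta\,\partial_\nu w$. Theorem \ref{thm:flux} now
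gives
$$k_{K'}(t)\geq\theta\Capa(K)+\frac{n\omega_nR^{n-1}-\varepsilon}{\sqrt{\pi t}}.$$
Let $\varepsilon\to0$. Then let $K'$ run through a sequence that decreases to $K$, and apply Lemma
\ref{lem:approximation}.
\end{proof}

For the last two assertions of Theorem \ref{thm:main} we need the quantitative isocapacitary inequality
of G.~De Philippis, M.~Marini and E.~Mukoseeva \cite{DMM}. In $\R^3$ it states that there is an
absolute constant $c>0$ such that
\begin{equation}\label{eq:DMM}
\Capa(K)-4\pi R\geq cR\,\mathcal{A}(K)^2
\end{equation}
for every smooth compact set $K$ with $|K|=\frac43\pi R^3$. If $K_j$ decreases to a compact set $K$,
then $\Capa(K_j)\to\Capa(K)$ and $|K_j\setminus K|\to0$. Hence \eqref{eq:DMM} holds for all compact sets
of positive volume.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=3$ the coefficient of the capacity in \eqref{eq:dimension} equals $1$, which gives the first
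inequality in \eqref{eq:main}. By \eqref{eq:smol} and \eqref{eq:DMM},
$$k_K(t)-k_B(t)\geq\Capa(K)-4\pi R\geq cR\,\mathcal{A}(K)^2.$$
This proves the second inequality in \eqref{eq:main}, as well as \eqref{eq:stability}.

Suppose that $k_K(t)=k_B(t)$ for some $t>0$. Then $\Capa(K)=\Capa(B)$ and $\mathcal{A}(K)=0$. After a
translation, $|K\triangle B|=0$, and $B\subset K$ because $K$ is closed. The equilibrium potential of
$K$ is thus admissible in the minimization problem for $\Capa(B)$, and it has minimal energy. By
uniqueness, it coincides with the equilibrium potential of $B$. The former equals $1$ on $K$ outside a
set of capacity zero, while the latter is less than $1$ outside $B$. Therefore $K\setminus B$ has
capacity zero.

Conversely, let $K$ be the union of a closed ball $B$ and a set of capacity zero. That set has measure
zero, and Brownian motion almost surely does not visit it at positive times. So $V_K=V_B$, and
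$k_K=k_B$.
\end{proof}

\end{document}
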